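\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{Non-degeneracy of $p$-adic heights near CM points and cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. We prove that the ordinary and the critical-slope $p$-adic regulators of non-CM elliptic curves over $\QQ$ are both non-zero, in any rank and with finitely many exceptions, when the curve, the points and their $p$-adic heights are $p$-adically close to a CM configuration relative to their size. Without any closeness to a CM curve, at least one of the two regulators is non-zero. At a prime of non-split multiplicative reduction, we show effectively that a point of $p$-adic height zero and logarithmic size $H$ forces $v_p(\Delta)\ll H^{0.99}$. Schneider's conjecture in general is not proved.
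\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Throughout, $p$ is a fixed odd prime, $\Qb$ is embedded in $\CC$ and in $\Qb_p$, and $v_p(p)=1$.

Let $E/\QQ$ be an elliptic curve without CM and with good ordinary reduction at $p$. Let $\alpha$ and $\beta$ be the unit and the non-unit root of its Hecke polynomial at $p$. The two Frobenius eigenlines determine cyclotomic $p$-adic heights $h_\alpha$ and $h_\beta$ on $E(\QQ)$. In analytic rank one these compute the derivatives of the two $p$-adic $L$-functions of $E$, by the formulae of Perrin-Riou \cite{PR87} and B\"uy\"ukboduk--Pollack--Sasaki \cite{BPS}. The formulae do not say whether the derivatives vanish. Schneider \cite{Sch} conjectured that $h_\alpha$ is non-degenerate, and one expects the same of $h_\beta$.

In rank one, non-vanishing is known for CM curves (Bertrand \cite{Ber}) and at supersingular primes (Kobayashi \cite{Kob}). In the present setting, \cite{BPS} shows that at least one of $h_\alpha,h_\beta$ is non-zero in analytic rank one; another proof is in \cite{AKS}. For results in families see Wuthrich \cite{Wut} and Burungale--Disegni \cite{BD}.

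The aim of this work was Schneider's conjecture, at least in rank one. \emph{We fall short of it.} What we prove is non-degeneracy on explicit but thin sets of curves, namely those that are $p$-adically close to a CM point or to the cusp, relative to their height.

\subsection{Results}
A \emph{marked curve of rank $r$} consists of a Weierstrass equation with coefficients $a_1,\dots,a_6\in\ZZ$, minimal at $p$, for a non-CM elliptic curve $E$, together with independent points $P_1,\dots,P_r\in E(\QQ)$ that are non-singular modulo every prime. Its \emph{size} is
\[
H:=\log\max(3,|a_1|,\dots,|a_6|)+\sum_i\hgt(x(P_i)),
\]
where $\hgt$ is the absolute logarithmic Weil height.

\subsubsection{Good ordinary reduction}
Call a marked curve \emph{ordinary} if $E$ has good ordinary reduction at $p$ and every $P_i$ reduces to the origin modulo $p$. Let $E^{\rm can}$ be the canonical lift of the reduction, and put
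\[
\nu(E):=v_p\bigl(j(E)-j(E^{\rm can})\bigr),\qquad
n(\mathbf P):=\min_{i,j}\bigl\{v_p(\log_E P_i),\ v_p(h_\alpha(P_i,P_j))\bigr\}.
\]
Thus $\nu(E)$ measures how close $E$ is to being $\theta$-critical. Write $\Reg_\alpha$ and $\Reg_\beta$ for the Gram determinants of the $P_i$.

\begin{theorem}\label{thm:ord}
Fix $r\ge1$ and $\varepsilon>0$. The following hold for all but finitely many ordinary marked curves of rank $r$.
\begin{itemize}
\item[i)] If $n(\mathbf P)\ge\varepsilon H$, then at least one of $\Reg_\alpha$, $\Reg_\beta$ is non-zero.
\item[ii)] If $n(\mathbf P)\ge\varepsilon H$ and $\nu(E)\ge\varepsilon H$, then both are non-zero.
\end{itemize}
\end{theorem}

Part (i) is a higher rank form, under its hypothesis, of the dichotomy in \cite{BPS}. For $h_\alpha$ in rank one, no assumption on the $p$-adic height is needed.

\begin{corollary}\label{cor:one}
For every $\varepsilon>0$, only finitely many ordinary marked curves $(E,P)$ of rank one satisfy both $h_\alpha(P,P)=0$ and $\min\{v_p(\log_EP),\nu(E)\}\ge\varepsilon H$.
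\end{corollary}

These results are proved in \S\ref{sec:proof}. The proof gives no bound for the exceptions. Explicit curves satisfying the closeness hypotheses are given in \S\ref{sec:example}.

\subsubsection{Multiplicative reduction}
Near the cusp we need no $p$-adic condition on the point. We also obtain an effective statement, valid beyond the range $v_p(\Delta)\ge\varepsilon H$. Let $h_p$ be the canonical height of \cite{MTT}.

\begin{theorem}\label{thm:mult}
There is an effectively computable constant $C_p$ with the following property. If $(E,P)$ is a marked curve of rank one with non-split multiplicative reduction at $p$, and
\[
v_p(\Delta)\ge C_p\,H^{99/100},
\]
then $h_p(P,P)\neq0$.
\end{theorem}

This is proved in \S\ref{sec:mult}. Consequences for $p$-adic $L$-functions are drawn in \S\ref{sec:L}.

Here is an outline of the proofs. Near a CM configuration each regulator is a power series with algebraic coefficients. An auxiliary polynomial, in the spirit of the $G$-function method of Bombieri and Andr\'e \cite{And89}, shows that infinitely many counterexamples would make this series vanish on a branch of an algebraic variety. Monodromy excludes this, by an argument of the type used in \cite{And92}.

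Theorem~\ref{thm:mult} adapts the proof of the Mahler--Manin conjecture \cite{BDGP} to Jacobi forms. The auxiliary function now has two variables, so the zero estimate used there is not available. We replace it with Dobrowolski's theorem and a Newton polygon argument.

\section{Notation and set up}
\subsection{Sigma functions and heights}\label{sec:heights}
For a Weierstrass equation, let $\omega$ be the invariant differential and put
\[
X=x+b_2/12,\qquad \eta=X\omega,\qquad t=-x/y,\qquad s=-1/y.
\]
Let $z(t)$ be the formal logarithm and $\sigma(z)$ the Weierstrass sigma series. Set
\[
g(t):=\log\bigl(\sigma(z(t))/t\bigr)\in t\,\QQ[a_1,\dots,a_6][[t]].
\]
The coefficient of $t^m$ is homogeneous of weight $m$, where $a_i$ has weight $i$, and its $p$-adic valuation is $\ge -O(m)$. The series $z$ and $g$ converge, both over $\CC$ and $p$-adically, near any point $(a,t)=(a^0,0)$.

Let $P\neq O$ be a rational point that is non-singular modulo every prime and reduces to $O$ modulo $p$. Let $d(P)^2$ be the denominator of $x(P)$. Up to a constant factor, the height attached to the line spanned by $\eta+c\,\omega$ in $H^1_{\rm dR}(E/\QQ_p)$ is
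\begin{equation}\label{eq:height}
h^{(c)}(P,P)=2\log_p\bigl(\sigma(z(P))/d(P)\bigr)-c\,z(P)^2;
\end{equation}
see \cite{PR93} and \cite[\S4]{SW}. We have $h_\alpha=h^{(c_\alpha)}$ and $h_\beta=h^{(c_\beta)}$, where $c_\alpha\ne c_\beta$ describe the Frobenius eigenlines. The second eigenline differs from $\QQ_p\omega$ because $E$ has no CM. Moreover $12c_\alpha\in\ZZ_p$.

Let $\mathbf h$ be the Gram matrix of the $P_i$ for $h^{(0)}$, and let $\mathbf z$ be the column $(z(P_i))$. The Gram determinant for $h^{(c)}$ is
\begin{equation}\label{eq:det}
\det(\mathbf h-c\,\mathbf z\mathbf z^{T})=\det\mathbf h-c\Str,\qquad \Str:=\mathbf z^T\adj(\mathbf h)\,\mathbf z .
\end{equation}

We use Liouville's inequality in the form $\log|\gamma|_p\ge-[\QQ(\gamma):\QQ]\hgt(\gamma)$ for $\gamma\in\Qb^\times$.

\section{Deep points and monodromy}
\subsection{Algebraic points on an analytic germ}
Write $\|\cdot\|$ for the $p$-adic maximum norm.

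\begin{proposition}\label{prop:dio}
Let $K$ be a number field. Let $W\subset\mathbb A^m_K$ be a closed, geometrically irreducible variety of dimension $e\ge1$. Let $\Phi\in K[[X_1,\dots,X_m]]$ converge $p$-adically near $0$. Suppose that $x_1,x_2,\ldots\in W(\Qb)$ have bounded degree, that each proper closed subset of $W$ contains only finitely many of them, and that for some $\varepsilon>0$
\[
\|x_k\|\to0,\qquad -\log\|x_k\|\ge\varepsilon\hgt(x_k),\qquad\Phi(x_k)=0 .
\]
Then $\widehat{\mathcal O}_{W,0}/(\Phi)$ has Krull dimension $e$.
\end{proposition}

\begin{proof}
Suppose not. Then $\widehat{\mathcal O}_{W,0}/(\Phi,\mathfrak m^T)$ has $K$-dimension $O(T^{e-1})$. Polynomials of degree at most $D$ give a space of functions on $W$ of dimension $\gg D^e$.

Fix a positive integer $A$, put $T=AD$, and take $D$ large. We obtain $F\in K[X_1,\dots,X_m]$ of degree at most $D$, not identically zero on $W$, with
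\[
F=B\Phi+I+\Psi .
\]
Here $B$ and $I$ are polynomials, $I$ vanishes on $W$, and the series $\Psi$ has order at least $AD$. The identity shows that $\Psi$ converges near $0$. Hence $|F(x_k)|_p\ll\|x_k\|^{AD}$.

For large $k$ we have $F(x_k)\ne0$. If $\delta$ bounds $[K(x_k):\QQ]$, Liouville's inequality gives
\[
-AD\log\|x_k\|\le\delta D\hgt(x_k)+O(1)\le-\delta\varepsilon^{-1}D\log\|x_k\|+O(1).
\]
This is false for large $k$ once $A>\delta/\varepsilon$.
\end{proof}

\subsection{Regulators in complex families}
Let $W$ be a smooth connected complex variety. Let $\mathcal E/W$ be a family of smooth Weierstrass curves whose geometric generic fibre has no CM. Let $P_1,\dots,P_r$ be sections such that the $P_i$ and the $P_i+P_j$ are nowhere zero. Assume:
\begin{itemize}
\item[$(*)$] no non-trivial integral combination of the $P_i$ is torsion or, when $\mathcal E$ is isotrivial, becomes constant on a finite cover trivializing $\mathcal E$.
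\end{itemize}
On a small open set of $W$, choose a basis of the period lattice and elliptic logarithms $z_i$ of the $P_i$. Let $f_{ij}=f_{ji}$ be invertible regular functions on $W$ and let $N\geq1$. Define the symmetric matrix $\mathbf h$ by
\[
h_{ij}=\log\frac{\sigma(z_i+z_j)}{\sigma(z_i)\sigma(z_j)}+\frac1N\log f_{ij}.
\]

\begin{proposition}\label{prop:mon}
Let $a,b$ be polynomials, with constant coefficients, in the periods and quasi-periods. Suppose they are not both the zero function. Then $b\det\mathbf h-a\,\mathbf z^T\adj(\mathbf h)\mathbf z$ is not identically zero.
\end{proposition}

\begin{proof}
View the periods and the quasi-periods of the Weierstrass zeta function as linear forms $\Omega,\Xi$ on $\CC^2$. To $(G,\gamma,S)$ with $G\in{\rm SL}_2(\CC)$, $\gamma\in(\CC^2)^r$ and $S$ a symmetric matrix, attach the substitution
\begin{gather*}
(\Omega,\Xi)\mapsto(\Omega\circ G,\ \Xi\circ G),\qquad z_i\mapsto z_i+\Omega(\gamma_i),\\
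h_{ij}\mapsto h_{ij}+\Xi(\gamma_i)\bigl(z_j+\tfrac12\Omega(\gamma_j)\bigr)+\Xi(\gamma_j)\bigl(z_i+\tfrac12\Omega(\gamma_i)\bigr)+S_{ij}.
\end{gather*}
By Legendre's relation these substitutions form an algebraic group. The commutator of $(1,\gamma,S)$ and $(1,\gamma',S')$ is $(1,0,S'')$, where
\begin{equation}\label{eq:comm}
S''_{ij}=\pm2\pi\sqrt{-1}\,\bigl(\det(\gamma_i,\gamma'_j)+\det(\gamma_j,\gamma'_i)\bigr).
\end{equation}
By the quasi-periodicity of $\sigma$, continuation along a loop acts by such a substitution, with $G$ and $\gamma$ integral. Let $\mathcal M$ be the Zariski closure of the monodromy group. We claim that its image in ${\rm SL}_2\ltimes(\CC^2)^r$ contains $(\CC^2)^r$.

Suppose first that $j$ is non-constant. The image is then a $\QQ$-group that surjects onto ${\rm SL}_2$. The kernel of this surjection is $\CC^2\otimes V$ for some subspace $V\subset\QQ^r$. If $V\neq\QQ^r$, choose a non-zero integral vector $(n_i)$ orthogonal to $V$, and put $Q=\sum n_iP_i$. The monodromy cocycle of $Q$ factors through the algebraic group ${\rm SL}_2$, so it is a coboundary over $\QQ$. A multiple of $Q$ therefore has a single-valued logarithm, and so is divisible by every integer in $\mathcal E(W)$. By the Lang--N\'eron theorem $Q$ is torsion, contrary to $(*)$.

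Suppose next that $j$ is constant, and pass to a finite \'etale cover on which $\mathcal E=E_0\times W$. The image of $H_1(W,\QQ)$ in $H_1(E_0^r,\QQ)$ is the homology of the smallest abelian subvariety a translate of which contains the image of $W$. Since ${\rm End}(E_0)=\ZZ$, condition $(*)$ shows that this subvariety is $E_0^r$. The claim follows.

By \eqref{eq:comm}, the group $\mathcal M$ contains $(1,0,S)$ for every symmetric $S$. An identity $b\det\mathbf h=a\,\mathbf z^T\adj(\mathbf h)\mathbf z$ would be preserved by monodromy, hence by $\mathcal M$. It would thus hold with $\mathbf h$ replaced by an arbitrary symmetric matrix. Its two sides are homogeneous in $\mathbf h$ of different degrees, and $\mathbf z\ne0$. This forces $a=b=0$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:ord} and Corollary~\ref{cor:one}}\label{sec:proof}
Suppose there are infinitely many counterexamples to (i), or to (ii). Their sizes tend to infinity. We pass to subsequences freely, and implied constants do not depend on the member of the sequence. Put $n=\lfloor\varepsilon H\rfloor$.

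\subsection{Choice of models}\label{sec:models}
We change the Weierstrass equations so that their coefficients converge $p$-adically to a fixed algebraic point $a^0$. We also express the failure of the theorem as
\begin{equation}\label{eq:rel}
b\det\mathbf h-a\Str=0 .
\end{equation}

\emph{Case} (i). Both regulators vanish, so $\Str=0$ by \eqref{eq:det}. Take $(a,b)=(1,0)$. With $m=\lfloor n/2\rfloor$, rescale the equation so that $a_i$ becomes $p^{im}a_i$ and $t$ becomes $p^{-m}t$. The relation $\Str=0$ is preserved. The new $a_i$, $t(P_i)$ and $s(P_i)$ all have valuation at least $m$. Here $a^0=0$.

\emph{Case} (ii). Pass to a Legendre equation $E_\lambda:y^2=x(x-1)(x-\lambda)$. The change of variables is defined over a number field of degree at most $12$. It is $p$-integral, with unit scaling factor, over the unramified extension of $\QQ_p$ of degree $12$. If $\lambda_1,\dots,\lambda_6$ are the Legendre parameters of $E^{\rm can}$, listed with multiplicity, then
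\[
256\prod_k(\lambda-\lambda_k)=\bigl(j(E)-j(E^{\rm can})\bigr)\lambda^2(\lambda-1)^2 .
\]
So one of them, say $\lambda_0$, satisfies $v_p(\lambda-\lambda_0)\ge n/6$. There are finitely many possibilities for $\lambda_0$, and we may assume it is fixed. Let $a^0$ be the coefficient vector of $E_{\lambda_0}$.

The Frobenius eigenlines in $H^1_{\rm dR}(E_{\lambda_0})$ are the eigenlines of its complex multiplication, so they are defined over $\Qb$. Those in $H^1_{\rm dR}(E_\lambda)$ are their parallel transports under the Gauss--Manin connection \cite{Katz}. We may assume that the same regulator vanishes along the whole sequence. Its eigenline is then spanned by a fixed horizontal section $a\omega+b\eta$. The functions $a,b$ are power series in $\lambda-\lambda_0$ over a number field, convergent both over $\CC$ and $p$-adically. Now \eqref{eq:rel} follows from \eqref{eq:det}. A horizontal section has constant periods, so over $\CC$ the functions $a,b$ are linear forms in the periods and quasi-periods.

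\subsection{The regulator as a power series}
Let $u\omega$ be the differential of the new equation, and let $t,s,g$ now refer to that equation. Put
\[
w(P)=\frac{t(P)}{u\,d(P)},\qquad w_{ij}=\left(\frac{w(P_i+P_j)}{w(P_i)\,w(P_j)}\right)^{N},\qquad N=p^{12}-1,
\]
where $d(P)$ still refers to the original equation. Each $w(P)$ is a $p$-adic unit, and $w_{ij}\equiv1\pmod p$. Write $t_i=t(P_i)$ and $s_i=s(P_i)$, and let $\oplus$ be the formal group law. Polarizing \eqref{eq:height} gives
\begin{equation}\label{eq:series}
h_{ij}=\tfrac1N\log w_{ij}+g(t_i\oplus t_j)-g(t_i)-g(t_j).
\end{equation}
We have $h_{ij}\equiv h_\alpha(P_i,P_j)\equiv0$ modulo $p^{\,n-O(1)}$. The terms involving $g$ have valuation at least $n-O(1)$. Hence $v_p(w_{ij}-1)\ge n-O(1)$.

The points
\[
x=\bigl((a_i-a_i^0)_i,\ (t_i)_i,\ (s_i)_i,\ (w_{ij}-1)_{i\le j}\bigr)
\]
are therefore non-zero, have bounded degree and height $O(H)$, and satisfy $-\log\|x\|\gg H$. By \eqref{eq:series}, the left side of \eqref{eq:rel} is the value at $x$ of a fixed power series $\Phi$ over a number field. This series converges near $0$ both over $\CC$ and $p$-adically.

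\subsection{Proof of Theorem~\ref{thm:ord}}
Let $W$ be minimal among the Zariski closed sets over $\Qb$ that contain infinitely many of the points $x$, and keep only those points. Then $W$ is irreducible of positive dimension, and Proposition~\ref{prop:dio} applies. Completion and extension of the ground field preserve dimension. Thus the complex analytic germ $W\cap\{\Phi=0\}$ at $0$ has dimension $\dim W$. Consequently $\Phi$ vanishes on a non-empty open subset of the smooth locus of $W(\CC)$.

The coordinates $a_i,t_i,s_i$ define a Weierstrass curve with $r$ sections over $W$. Shrink $W$ to a smooth dense Zariski open subset on which the discriminant, the $w_{ij}$, the $t(P_i)$ and the $t(P_i+P_j)$ are invertible. There \eqref{eq:series} has the form considered in Proposition~\ref{prop:mon}.

It remains to check the hypotheses of that proposition. Specializing to our marked curves shows that the generic fibre has no CM, and that no non-trivial combination $Q=\sum n_iP_i$ is torsion. If such a $Q$ became constant, then $c_4/X(Q)^2$ and $c_6/X(Q)^3$ would be constant on $W$. These quantities do not depend on the model. They tend to $0$ along our sequence, because $Q$ lies ever deeper in the formal group at $p$. Hence $c_4=c_6=0$, which is impossible. So $(*)$ holds, and Proposition~\ref{prop:mon} gives a contradiction.\qed

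\subsection{Proof of Corollary~\ref{cor:one}}
If $h_\alpha(P,P)=0$, then $n(P)=v_p(\log_EP)$. Apply Theorem~\ref{thm:ord}(ii).\qed

\section{Proof of Theorem~\ref{thm:mult}}\label{sec:mult}
In this section $C$ and $c$ denote effective positive constants that depend only on $p$.

\subsection{Jacobi forms}
Let $E_4,E_6$ be the normalized Eisenstein series, and put
\begin{gather*}
\wp(u,q)=\frac1{12}+\sum_{n\in\ZZ}\frac{q^nu}{(1-q^nu)^2}-2\sum_{n\ge1}\frac{q^n}{(1-q^n)^2},\\
A(u,q)=(u-2+u^{-1})\prod_{n\ge1}\frac{(1-q^nu)^2(1-q^nu^{-1})^2}{(1-q^n)^4},\qquad B=12\wp A .
\end{gather*}
The series $A,B\in\ZZ[u^{\pm1}][[q]]$ are the weak Jacobi forms of index $1$ and weights $-2$ and $0$ in \cite[\S9]{EZ}. We need three facts about them.
\begin{itemize}
\item In a product of $m$ factors $A$ or $B$, the monomial $q^nu^l$ occurs only if $l^2\le4nm+m^2$.
\item The monomials in $E_4,E_6,A,B$ of a given weight are linearly independent. For a fixed index this is in \cite[\S9]{EZ}. Different indices $m$ are separated by $u\mapsto qu$, which multiplies a form of index $m$ by $(qu^2)^{-m}$.
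\item For complex $|u|=1$ and $|q|=e^{-y}$ with $0<y\le1$, all four series are bounded by $e^{C/y}$.
\end{itemize}

Suppose that $h_p(P,P)=0$, and let $q$ now be the Tate parameter of $E$. Replace $P$ by $(p^2-1)P$, so that its Tate coordinate $u$ is $\equiv1\pmod p$. There is a $p$-adic unit $\mu$ with $\omega=\mu^{-1}du/u$. Up to normalization, $h_p(P,P)=\log_p\rho(P)$, where
\[
\rho(P)=\mu^{-2}A(u,q)/d(P)^2\in\ZZ_p^\times,\qquad \rho(mP)=\rho(P)^{m^2};
\]
see \cite{MTT} and \cite[\S4]{SW}. So $\rho(P)^{p-1}=1$. After replacing $P$ by $(p-1)P$ we have $\rho(P)=1$. With $d=d(P)$, this says that
\begin{equation}\label{eq:int}
\bigl(\mu^4E_4,\ \mu^6E_6,\ \mu^{-2}A,\ B\bigr)(u,q)=\bigl(c_4,\ -c_6,\ d^2,\ 12X(P)d^2\bigr)\in\ZZ^4 .
\end{equation}
Multiplying $H$ by a constant, we may assume that these four integers are at most $e^H$ in absolute value. Put
\[
v=-\log|q|_p=v_p(\Delta)\log p,\qquad \tau=-\log|u-1|_p=-\log|d|_p\le H .
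\]
Let $\kappa=\max(\kappa_0,\lceil H/v\rceil)$, where $\kappa_0$ is a large effective integer. We shall derive a contradiction from the assumption
\begin{equation}\label{eq:assume}
v\ge\kappa^{90}.
\end{equation}
This gives $v\le CH^{90/91}$, and hence the theorem.

\subsection{The auxiliary form}
Set $M=\kappa^8$, $k=12\kappa^{17}$ and $T=\kappa^{19}$. There are at least $\kappa^{33}/2$ monomials in $E_4,E_6,A,B$ of weight $k$ and index at most $M$. By Cauchy's inequality, their coefficients of $q^nu^l$ are at most $\exp(Ck+C\sqrt{kn})$. Vanishing to order $T$ in $q$ imposes at most $7T\sqrt{TM}=7\kappa^{65/2}$ linear conditions.

Siegel's lemma therefore gives a non-zero combination of these monomials, with integer coefficients at most $e^{CT}$, of the form
\[
F(u,q)=\sum_{n\ge N}F_n(u)q^n,\qquad F_N\ne0,\quad N\ge T.
\]
From now on $N$ denotes this order. Put
\[
D=3\sqrt{NM},\qquad L=C\sqrt{TN},\qquad R=\frac{N}{\kappa M\log^2N}.
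\]
The exponents of $u$ in $F_N$ lie in $[-D,D]$. Choose the constant in $L$ so that, for all $n\le2N$, the number $e^L$ bounds both the sum of the absolute values of the coefficients of $F_n$ and its Taylor coefficients at $u=1$ of order at most $2D+1$.

Let $\cL$ be the set of primes in $(R/2,R]$. They all exceed $p$, and $\#\cL\ge cR/\log N$.

\begin{lemma}\label{lem:vanish}
We have $F(u^\ell,q^\ell)=0$ for $\ell=1$ and for every $\ell\in\cL$.
\end{lemma}

\begin{proof}
The number $\gamma=(\ell\mu)^kF(u^\ell,q^\ell)$ is the value of the polynomial defining $F$ at
\[
(c_4',-c_6',A',B'):=\bigl((\ell\mu)^4E_4,\ (\ell\mu)^6E_6,\ (\ell\mu)^{-2}A,\ B\bigr)(u^\ell,q^\ell).
\]
For $\ell=1$ these are the integers \eqref{eq:int}.

For $\ell\in\cL$, let $\mathcal C\subset E$ be the image of the $\ell$-th roots of unity. Then $c_4',c_6'$ are the invariants of $E/\mathcal C$ for the differential that pulls back to $\omega$. Also $B'=12X'A'$, where $X'$ is the $X$-coordinate of the image of $P$. Comparing divisors, multipliers under $u\mapsto qu$, and leading terms at $u=1$ gives
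\[
\ell^{-2}A(u^\ell,q^\ell)=A(u,q)^\ell\prod_{\zeta^\ell=1,\ \zeta\ne1}\bigl(\wp(u,q)-\wp(\zeta,q)\bigr).
\]
By \eqref{eq:int} it follows that
\[
A'=d^{2\ell}\prod_{Q\in\mathcal C\setminus\{O\}}\bigl(X(P)-X(Q)\bigr).
\]

By V\'elu's formulae, $c_4'-c_4$ and $c_6'-c_6$ are sums over $Q$ of fixed polynomials in $X(Q),c_4,c_6$ over $\ZZ[1/6]$. Likewise $X'-X(P)$ is a sum of such polynomials divided by $X(P)-X(Q)$ or by its square. Each factor of the product for $A'$ occurs twice. So $B'$, like $A'$, is $d^{2\ell}$ times a polynomial of degree at most $\ell$ in $X(P)$.

The numbers $12\ell^2X(Q)$ are algebraic integers. All conjugates of $X(Q)$ are at most $C\ell^2e^H$, as one sees from the complex $\wp$-function. Hence $c_4',c_6'$ have denominators and conjugates bounded by $\exp C(H+\log\ell)$. For $A',B'$ the corresponding bound is $\exp C\ell(H+\log\ell)$. All four numbers lie in the field of definition of $\mathcal C$, whose degree is at most $\ell+1$.

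In both cases, therefore,
\[
\hgt(\gamma)\le C\bigl(T+(k+\ell M)(H+\log N)\bigr).
\]
We have $H\le\kappa v$, $\ell\le R$ and $N\ge T$. So this bound is less than $Nv/2$ once $\kappa_0$ is large. On the other hand $|\gamma|_p\le e^{-\ell Nv}$. Liouville's inequality gives $\gamma=0$.
\end{proof}

Put $f(Y)=Y^{\lfloor D\rfloor}F_N(Y)\in\ZZ[Y]$. Its degree is at most $2D$. The lemma gives
\begin{equation}\label{eq:small}
|f(u^\ell)|_p\le e^{-\ell v}\qquad(\ell\in\cL\cup\{1\}).
\end{equation}

\subsection{The zero estimate}
\begin{lemma}\label{lem:N}
We have $N<\kappa^{29}$.
\end{lemma}

\begin{proof}
Otherwise $R\ge\kappa D\log^2N$ and $L\le\kappa^5R$. In particular $\#\cL>2D$. The points $u^\ell$ with $\ell\in\cL$ have mutual distances
\[
|\ell-\ell'|_p\,e^{-\tau}\ge e^{-H}/N .
\]
Interpolate $f$ at $\deg f+1$ of them. A non-zero coefficient of $f$ has $p$-adic absolute value at least $e^{-L}$, so \eqref{eq:small} yields
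\[
Rv/2\le L+2D(H+\log N)\le\kappa^5R+2Dv(\kappa+\log N).
\]
By \eqref{eq:assume}, each of the last two terms is less than $Rv/4$. This is a contradiction.
\end{proof}

It follows that $D^2RL\le C\kappa^{81}$. Hence, by \eqref{eq:assume},
\begin{equation}\label{eq:big}
v>16D^2RL .
\end{equation}

\begin{lemma}\label{lem:tau}
We have $\tau>L$.
\end{lemma}

\begin{proof}
By \eqref{eq:small} for $\ell=1$, the polynomial $f$ has a root $\theta$ with $|u-\theta|_p\le e^{-v/4D}$. Then $|f(\theta^\ell)|_p\le e^{-v/4D}$ for $\ell\in\cL$.

Let $m(\theta)\le L$ be the logarithmic Mahler measure of $\theta$. If $f(\theta^\ell)\neq0$, Liouville's inequality gives
\[
v/4D\le2DL+2D\ell\,m(\theta)\le4DRL,
\]
contrary to \eqref{eq:big}. So $f(\theta^\ell)=0$ for all $\ell\in\cL$.

Suppose that $\theta$ is not a root of unity, and let $\delta\le2D$ be its degree. Dobrowolski \cite{Dob} proved that $m(\theta)\ge c/\log^3(3\delta)$. He also proved that $\theta^\ell$ has degree $\delta$ for all but at most $\log\delta/\log2$ primes $\ell$. The numbers $\theta^\ell$ have distinct heights, so no two are conjugate. The logarithmic Mahler measure of $f$ is at most $L$, and hence
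\[
L\ge cR^2/\log^4N .
\]
This means $N^{3/2}\le C\kappa^{55/2}\log^8N$, which is false because $N\ge\kappa^{19}$.

So $\theta$ is a root of unity with $|\theta-1|_p\le1/p$. Since $p$ is odd, $\theta=1$. Therefore $\tau\ge v/4D>L$.
\end{proof}

\subsection{End of the proof}
Expand
\[
F=\sum_{n\ge N,\ i\ge0}b_{n,i}\,q^n(u-1)^i,\qquad b_{n,i}\in\ZZ .
\]
For real $y>0$ put
\[
\varphi(y)=\min_{n,i}\bigl(-\log|b_{n,i}|_p+ny+i\tau\bigr).
\]
This function is non-negative, concave and piecewise linear, and its slopes are integers $\ge N$. Some $b_{N,i}$ with $i\le2D$ is non-zero. Since $L<\tau\le H$, we get
\begin{equation}\label{eq:phi}
\varphi(y)\le Ny+L+2D\tau\le Ny+3\kappa Dv .
\end{equation}

Let $y\ge Rv/2$. By \eqref{eq:phi}, a pair $(n,i)$ attaining the minimum has $n\le2N$ and $i\le2D+1$. For such a pair,
\[
0\le-\log|b_{n,i}|_p\le L<\tau .
\]
Two different minimizing pairs therefore have different values of $n$.

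For $\ell\in\cL$ we have $|u^\ell-1|_p=e^{-\tau}$ and $F(u^\ell,q^\ell)=0$. So the minimum is attained at least twice at $y=\ell v$, and the slope of $\varphi$ drops there. Consequently the slope is at least $N+\#\cL$ on $(0,Rv/2)$. Comparing with \eqref{eq:phi} at $y=Rv/2$ gives
\[
\#\cL\cdot R\le6\kappa D .
\]
This means $N^{3/2}\le C\kappa^{23}\log^5N$, which is false because $N\ge\kappa^{19}$. Hence \eqref{eq:assume} cannot hold.\qed

\section{Applications}
\subsection{Simple zeros of $p$-adic $L$-functions}\label{sec:L}
Let $E$ have analytic rank one and let $P\in E(\QQ)$ be non-torsion. For $p$ good ordinary and $\lambda\in\{\alpha,\beta\}$, the derivative $L'_{p,\lambda}(E,1)$ is a non-zero multiple of $h_\lambda(P,P)$, by \cite{PR87} and \cite{BPS}. For $p$ non-split multiplicative, $L_p'(E,1)$ is a non-zero multiple of $h_p(P,P)$, by Disegni \cite{Dis}. Our results therefore give the following.

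\begin{corollary}
Fix $\varepsilon>0$, and consider marked curves $(E,P)$ for which $E$ has analytic rank one.
\begin{itemize}
\item[i)] Among the ordinary ones with $\min\{v_p(\log_EP),\nu(E)\}\ge\varepsilon H$, all but finitely many satisfy ${\rm ord}_{s=1}L_{p,\alpha}(E,s)=1$.
\item[ii)] Among those that also have $v_p(h_\alpha(P,P))\ge\varepsilon H$, all but finitely many satisfy ${\rm ord}_{s=1}L_{p,\beta}(E,s)=1$.
\item[iii)] If $p$ is non-split multiplicative and $v_p(\Delta)\ge C_pH^{99/100}$, then ${\rm ord}_{s=1}L_p(E,s)=1$.
\end{itemize}
\end{corollary}

\subsection{An explicit family}\label{sec:example}
Let $p\equiv1\pmod3$. Let $d_1,\dots,d_5$ be distinct non-zero multiples of $p^n$ whose sum is zero, and write
\[
\prod_i(Y-d_i)=Y^5+a_4Y^3+a_3Y^2+a_2Y+a_1 .
\]
The curve
\[
E:\quad y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+1
\]
contains the points $P_i=(d_i^{-2},-d_i^{-3})$. It is congruent to $y^2=x^3+1$ modulo $p^n$, so it is ordinary at $p$ and $\nu(E)\ge n$.

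Suppose that $(E,P_1,\dots,P_r)$ is a marked curve. We have $t(P_i)=d_i$ and $d(P_i)=|d_i|$. The projective coordinates $(d_i:-1:d_i^3)$ show that $d(P_i-P_j)=|d_i-d_j|$. The formal group law gives $t(P_i-P_j)/(d_i-d_j)\equiv1\pmod{p^n}$. Thus $n(\mathbf P)\ge n$ by \eqref{eq:height}.

Since $H\ll\log\max|d_i|$, Theorem~\ref{thm:ord}(ii) applies in the range $p^n\ge(\max|d_i|)^\varepsilon$. Both regulators are non-zero for all but finitely many of these marked curves.

\end{document}
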